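\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Uniqueness from axial strain on a helical fibre]{Single-Frequency
Uniqueness in Elastic Scattering from Axial Strain on a Helical Fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

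\begin{abstract}
We show that the axial strain on an arbitrarily short arc of one helical
fibre determines a time-harmonic elastic wave radiated by a bounded region
of an otherwise homogeneous isotropic solid. The region may lie inside the
helix, or outside it without encircling it. For an encircling region one
fibre can miss a shear wave, and two fibres of different pitch suffice. The
radius, pitch and frequency are unrestricted.

Under the same geometric conditions, the imaginary part of the strain
response between points of the arc determines both Lam\'e parameters and the
density of a smooth inhomogeneity. These data are one real function of two
variables. The proof passes from the arc to the cylinder containing it and
separates the wave types there. Analytic continuation in the axial wave
number or in the angular momentum then splits the scalar strain condition
into two. This yields the full displacement-to-traction map on a ball, to
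which a known uniqueness theorem applies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Elastic waves and fibre measurements}

We study two inverse problems in which an elastic wave is observed only
through the strain along a curve. This is the measurement made in
distributed acoustic sensing, where the curve is an optical fibre. The
unknown is the medium in the first problem and the wave in the second.

Fix a frequency $\omega>0$ and a bounded domain $\Omega\subset\R^3$ whose
exterior $\Omega^e=\R^3\setminus\overline\Omega$ is connected. Let
$\mathcal A(\Omega)$ consist of the real triples
$(\lambda,\mu,\rho)\in C^\infty(\R^3)^3$ that satisfy
\begin{equation}\label{positivity}
 \mu>0,\qquad 3\lambda+2\mu>0,\qquad \rho>0
\end{equation}
and equal fixed constants $(\lambda_0,\mu_0,\rho_0)$ outside a compact
subset of $\Omega$. Put
\[
 \cP u=\dv\bigl(\lambda(\dv u)\mathrm{Id}+\mu(\nabla u+\nabla u^T)\bigr)
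 +\omega^2\rho u .
\]
Write $\cP_0$ for the background operator and $\cQ=\cP-\cP_0$. The
background wave numbers are
\[
 k_P=\omega\sqrt{\rho_0/(\lambda_0+2\mu_0)}<k_S=\omega\sqrt{\rho_0/\mu_0}.
\]
With $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$, the Kupradze tensor
\begin{equation}\label{kupradze}
 \Gamma=\frac1{\rho_0\omega^2}
 \bigl(k_S^2\Phi_{k_S}\mathrm{Id}+\nabla^2(\Phi_{k_S}-\Phi_{k_P})\bigr)
\end{equation}
satisfies $\cP_0\Gamma=-\delta\,\mathrm{Id}$. A field is \emph{outgoing} if
it equals $\Gamma*F$ for some compactly supported $F$. In that case
$F=-\cP_0(\Gamma*F)$.

Let $r=(x_1^2+x_2^2)^{1/2}$, and fix a cylinder $\Sigma=\{r=R\}$, $R>0$,
disjoint from $\overline\Omega$. A \emph{fibre} is a helix on $\Sigma$,
\[
 \gamma(s)=\bigl(R\cos(s+\alpha),\,R\sin(s+\alpha),\,hs\bigr),
 \qquad s\in\R,\quad h\ne0 .
\]
Its tangent is the restriction of the vector field $Z_h(x)=(-x_2,x_1,h)$. Up
to the constant factor $R^2+h^2$, the axial strain of a displacement $u$ is
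the restriction to $\gamma$ of
\begin{equation}\label{strain}
 E_hu=\sum_{i,l=1}^3Z_h^iZ_h^l\,\partial_lu_i .
\end{equation}
We consider three configurations.
\begin{enumerate}
\item[(A)] There is one fibre, and $\overline\Omega\subset\{r<R\}$.
\item[(B)] There is one fibre, $\overline\Omega\subset\{r>R\}$, and
$\overline\Omega$ misses a half-plane bounded by the $x_3$-axis.
\item[(C)] There are two fibres, with $h_1\ne h_2$, and
$\overline\Omega\subset\{r>R\}$.
\end{enumerate}
Configurations (A) and (C) together allow every position of $\Omega$ off
the cylinder.

A \emph{channel} $q$ is a fibre together with a point on it. We write
$e_q(u)$ for the value of \eqref{strain} at that point. A \emph{sampling
set} is a set of channels that contains, for each fibre, infinitely many
points of a bounded arc. An arbitrarily short arc on each fibre is an
example.

An axial force dipole at $q$ generates an incident field
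$p_q\in C^\infty(\Omega;\C^3)$, characterized by
\begin{equation}\label{dipole}
 \int_\Omega p_q\cdot F\,dx=e_q(\Gamma*F),
 \qquad F\in C_c^\infty(\Omega;\C^3).
\end{equation}
The scattered field $u_q^{\rm sc}$ is the outgoing solution of
$\cP u_q^{\rm sc}=-\cQ p_q$; see Proposition~\ref{forward}. The
\emph{fibre response} is
\begin{equation}\label{response}
 M_{\lambda,\mu,\rho}(q,q')=e_q(u_{q'}^{\rm sc}).
\end{equation}
It differs from the total response by a known background term. Its
imaginary part corresponds to passive measurements, since correlations of
equipartitioned noise are proportional to the imaginary part of the Green
tensor~\cite{SC}.

\subsection{Uniqueness theorems}

\begin{theorem}\label{medium}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}, and let $S,S'$ be
sampling sets. Let $(\lambda_j,\mu_j,\rho_j)\in\mathcal A(\Omega)$ for
$j=1,2$. If
\begin{equation}\label{data}
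 \operatorname{Im}M_{\lambda_1,\mu_1,\rho_1}(q,q')
 =\operatorname{Im}M_{\lambda_2,\mu_2,\rho_2}(q,q')
 \qquad(q\in S,\ q'\in S'),
\end{equation}
then $\lambda_1=\lambda_2$, $\mu_1=\mu_2$ and $\rho_1=\rho_2$ in $\R^3$.
\end{theorem}

In particular, the complex response determines the medium. The main step is
a statement about a single wave.

\begin{theorem}\label{field}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Let
$F^+,F^-\in C_c^\infty(\Omega;\C^3)$ and
\[
 u=\Gamma*F^++\overline{\Gamma*F^-}.
\]
If $e_q(u)=0$ for all $q$ in a sampling set, then
$\Gamma*F^+=\Gamma*F^-=0$ in $\Omega^e$.
\end{theorem}

The second fibre in (C) cannot be omitted from Theorem~\ref{field}.

\begin{proposition}\label{sharp}
Suppose that $\overline\Omega\subset\{r>R\}$ and that $\Omega$ contains the
annulus $\{2R\le r\le4R,\ x_3=0\}$. For every $h\ne0$ there is
$F\in C_c^\infty(\Omega;\C^3)$ such that $E_h(\Gamma*F)=0$ on all of
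$\Sigma$, while $\Gamma*F$ does not vanish identically in $\Omega^e$.
\end{proposition}

No fibre contained in a plane has the property in Theorem~\ref{medium} for
all $\Omega$. Indeed, a medium and its mirror image in that plane have the
same response. This applies in particular to a straight fibre.

Our results are qualitative, and the proofs give no stability estimate.
They concern a known homogeneous background filling $\R^3$, so a free
surface is not covered. We do not decide whether one fibre determines the
medium when $\Omega$ encircles it.

\subsection{Related work}

For the static isotropic problem with full boundary data, uniqueness for
nearly constant shear modulus is due to Nakamura and Uhlmann~\cite{NU} and
to Eskin and Ralston~\cite{ER}. The restriction was removed in the
preprints~\cite{OpenAI,DD}, and a reconstruction was given
in~\cite{LLLN}. Diao, Dong, Durdiev and Zhou~\cite{DDDZ} recovered all
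three coefficients from the displacement-to-traction map at one positive
frequency. These results use three components of input and output on a
closed surface. Theorem~\ref{medium} uses one component on a short arc. Its
last step is the theorem of~\cite{DDDZ}, stated below as
Theorem~\ref{full}.

Helical winding is used in seismology because a straight fibre is
insensitive to waves arriving broadside~\cite{Kuv}. Lim Chen Ning and
Sava~\cite{LS} proposed five helical fibres and one straight fibre, whose
six strain projections give the strain tensor along the cable.
Theorem~\ref{field} shows that, as far as uniqueness is concerned, one or
two fibres give the whole exterior field. We know of no earlier uniqueness
theorem for an elastic medium from the strain on finitely many fibres.

For scalar waves at fixed energy, Lakshtanov and Vainberg~\cite{LV} treated
reduced near-field data on surfaces. Kokurin~\cite{Kok} studied the linear
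Lavrent'ev equation with one of the two acquisition sets reduced to a
segment. Uniqueness from the imaginary part of a scalar Green function was
studied by Agaltsov, Hohage and Novikov~\cite{AHN}. Novikov~\cite{Nov} used
the Atkinson--Wilcox expansion~\cite{Wil} to recover a radiating solution on
a ray from its imaginary part there. Section~\ref{sec:helix} adapts this
idea to several wave numbers and to values known only on an arithmetic
progression. Complex angular momentum and uniqueness theorems of Carlson
type are classical tools for radial potentials; see, for
example,~\cite{Ramm}. In Section~\ref{sec:modes} we apply them to a source
with no symmetry.

\subsection{Main analytical challenges}

First, a curve is too thin for local unique continuation. The Helmholtz
equation has nonzero solutions of the form $w(r)\sin(\varphi-\alpha-x_3/h)$,
where $\varphi$ is the polar angle, and they vanish on the whole helix. The
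behavior of the wave at infinity must therefore enter.

Second, a helix meets a vertical line of $\Sigma$ only in an arithmetic
progression. When the wave numbers $\pm k_P,\pm k_S$ are not distinct modulo
$1/h$, the corresponding waves oscillate identically on this progression.

Third, even on the whole cylinder we have one scalar condition, whereas a
shear wave has two polarizations. Proposition~\ref{sharp} shows that this
deficit is real. The missing condition has to come from the position of the
source.

\subsection{The proof strategy}

By analyticity, the strain vanishes on the whole helix. On a vertical line,
each wave type is an exponential times a function holomorphic at infinity.
Using both ends of the line, we show that the strain of each wave type
vanishes on all of $\Sigma$, also at resonant pitches.

We next expand in cylindrical modes. The strain condition becomes a relation
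among three consecutive modified Bessel functions of one kind. In (A) and
(B) the same relation holds for the functions of the other kind. This
follows from monodromy in the axial wave number in (A), and from Carlson's
theorem in (B). The two relations and the polarization constraint force
every mode to vanish. In (C) the second fibre supplies the second relation.

Finally, Theorem~\ref{field} is applied once to the receiver and, by
reciprocity, once to the source. The two media then have the same exterior
Green operator, and hence the same displacement-to-traction map on a ball.

\subsection{Conventions}

The pairing $\langle f,g\rangle=\int f\cdot g\,dx$ is complex bilinear. We
write $x=(x',x_3)$ and use polar coordinates $(r,\varphi)$ for $x'$. A hat
denotes the Fourier transform in $x_3$ alone,
$\widehat f(x',\xi)=\int e^{-i\xi x_3}f(x',x_3)\,dx_3$. The modified Bessel
functions are $I_\nu$ and $K_\nu$. The identities we use for them can be
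found in~\cite[Chapter~10]{DLMF}.

\subsection{Forward well-posedness and the fibre response}

The forward theory is classical~\cite{Weck}. We include the argument to fix
the formulas used later. It relies on Rellich's lemma for the Navier
equation~\cite{Kup} and on unique continuation~\cite{Weck,LNUW}: a solution
of $\cP u=0$ on a connected open set that vanishes on a nonempty open subset
vanishes identically.

\begin{proposition}\label{forward}
Let $(\lambda,\mu,\rho)\in\mathcal A(\Omega)$. For each
$f\in C_c^\infty(\R^3;\C^3)$ there is a unique outgoing solution $u=\cG f$
of $\cP u=-f$, and it is smooth. The operator
\[
 \cT=\cQ+\cQ\cG\cQ:C^\infty(\Omega;\C^3)\to C_c^\infty(\Omega;\C^3)
\]
is symmetric for $\langle\cdot,\cdot\rangle$, and
\begin{equation}\label{T-formulas}
 \cG f=\Gamma*f+\Gamma*\cT(\Gamma*f),\qquad
 M_{\lambda,\mu,\rho}(q,q')=e_q(\Gamma*\cT p_{q'}).
\end{equation}
\end{proposition}

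\begin{proof}
Let $u$ be outgoing with $\cP u=0$. The coefficients are real, so the energy
flux of $u$ through large spheres is zero. Rellich's lemma gives $u=0$
outside a ball, and unique continuation gives $u=0$ everywhere.

For existence we follow Lax and Phillips~\cite{LP}. Take a ball
$B\supset\overline\Omega\cup\supp f$ and $\chi\in C_c^\infty(B)$ equal to
one near $\overline\Omega$. Given $g\in L^2(B)$, let $v=\Gamma*g$, and let
$d\in H^2(B)\cap H_0^1(B)$ solve $(\cP+i)d=-\cQ v$. Then $u=v+\chi d$ is
outgoing and
\[
 \cP u=-g+\mathcal Kg,\qquad \mathcal Kg=[\cP_0,\chi]d-i\chi d .
\]
The operator $\mathcal K$ is compact on $L^2(B)$. If $g=\mathcal Kg$, then
$u=0$, so $v+d=0$ near $\overline\Omega$. Hence $(\cP_0+i)d=-\cQ(v+d)=0$,
which gives $d=0$, $v=0$ and $g=0$. The Fredholm alternative now solves
$g-\mathcal Kg=f$. Smoothness follows from ellipticity.

Since $\Gamma$ is even and symmetric,
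$\langle\cP_0u,u'\rangle=\langle u,\cP_0u'\rangle$ for smooth outgoing
fields. The operator $\cQ$ is symmetric as well, and therefore so are $\cG$
and $\cT$. For $p\in C^\infty(\Omega;\C^3)$ the field $w=\cG\cQ p$ satisfies
$\cP_0w=-\cT p$, so $w=\Gamma*\cT p$. The choices $p=\Gamma*f$ and
$p=p_{q'}$ give~\eqref{T-formulas}.
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:helix} passes from the helix to the cylinder.
Section~\ref{sec:modes} derives the two mode relations, and
Section~\ref{sec:field} proves Theorem~\ref{field}.
Section~\ref{sec:medium} proves Theorem~\ref{medium}.
Proposition~\ref{sharp} is proved in Section~\ref{sec:sharp}.
Appendix~\ref{app} contains the Bessel estimate needed for Carlson's
theorem.

\section{From a helical arc to the cylinder}\label{sec:helix}

This section shows that strain data on a sampling set determine the strain
of each wave type on the whole cylinder. The position of $\Omega$ plays no
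role here, provided that $\overline\Omega$ misses $\Sigma$.

\subsection{Sampling on an arithmetic progression}

\begin{lemma}\label{sampling}
Let $w_1,\dots,w_N$ be distinct complex numbers of modulus one, and let
$B_1,\dots,B_N$ be holomorphic near $0$. Let $z_0\in\R$ and
$L\in\R\setminus\{0\}$. If
\[
 \sum_{j=1}^Nw_j^nB_j\bigl(1/(z_0+nL)\bigr)=0
\]
for all large positive integers $n$, then every $B_j$ vanishes identically.
\end{lemma}

\begin{proof}
Otherwise let $l$ be the least order of vanishing at $0$ among the $B_j$,
and let $\beta_j$ be the Taylor coefficient of $B_j$ of order $l$.
Multiplication by $(z_0+nL)^l$ shows that $\sum_j\beta_jw_j^n\to0$. But the
Ces\`aro means of $|\sum_j\beta_jw_j^n|^2$ converge to
$\sum_j|\beta_j|^2>0$.
\end{proof}

\subsection{Separation of the wave types}

\begin{proposition}\label{cylinder}
Let $\kappa_1,\dots,\kappa_N$ be distinct real numbers, and let
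$v_j=\Phi_{\kappa_j}*H_j$ with $H_j\in C_c^\infty(\Omega;\C^3)$. Suppose
that $\sum_jE_hv_j$ vanishes at infinitely many points of a bounded arc of a
fibre $\gamma$ with parameter $h$. Then $E_hv_j=0$ on $\Sigma$ for every
$j$.
\end{proposition}

\begin{proof}
The function $s\mapsto\sum_j(E_hv_j)(\gamma(s))$ is real analytic on $\R$,
so it vanishes identically.

Fix $x'$ with $|x'|=R$ and put $f_j(z)=(E_hv_j)(x',z)$. The vector $Z_h$ is
constant on this vertical line. Hence $f_j(z)=(\Phi_{\kappa_j}*g_j)(x',z)$
for some $g_j\in C_c^\infty(\Omega)$, and $f_j$ is real analytic on $\R$.
For $x=(x',z)$, $y\in\overline\Omega$ and large $\pm z$,
\[
 |x-y|=\pm z\sqrt{(1-y_3/z)^2+|x'-y'|^2/z^2}.
\]
Thus $|x-y|\mp z$ and $|x-y|^{-1}$ are holomorphic functions of $1/z$ near
$0$, uniformly in $y$. Integration in $y$ gives functions $A_j^\pm$,
holomorphic near $0$, such that
\begin{equation}\label{ends}
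 f_j(z)=e^{\pm i\kappa_jz}A_j^\pm(1/z)\qquad\text{for large }\pm z .
\end{equation}

The helix meets the line at the heights $z_0+nL$, $n\in\Z$, where
$L=2\pi|h|$. Therefore $\sum_jf_j(z_0+nL)=0$ for all $n$. Partition the
indices according to the value of $e^{i\kappa_jL}$, and let $\mathcal C$ be
one class. By \eqref{ends} and Lemma~\ref{sampling},
$\sum_{j\in\mathcal C}e^{i\kappa_jz_0}A_j^+=0$. This means that
\begin{equation}\label{class}
 \sum_{j\in\mathcal C}e^{i\kappa_j(z_0-z)}f_j(z)=0
\end{equation}
for large positive $z$. By analyticity, \eqref{class} holds for all real
$z$.

At the other end of the line, \eqref{class} reads
\[
 \sum_{j\in\mathcal C}e^{i\kappa_jz_0}e^{-2i\kappa_jz}A_j^-(1/z)=0 .
\]
Choose $L'>0$ such that the numbers $e^{2i\kappa_jL'}$ are distinct, and set
$z=-nL'$. Lemma~\ref{sampling} gives $A_j^-=0$ for every $j\in\mathcal C$.
So $f_j$ vanishes on a half-line, and hence on $\R$. The class $\mathcal C$
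and the point $x'$ were arbitrary.
\end{proof}

\section{Cylindrical modes and the second relation}\label{sec:modes}

In this section we rewrite the condition $E_hv=0$ on $\Sigma$ mode by mode.
We then show that in configurations (A) and (B) it implies a second,
independent relation. Throughout, $k>0$ and $v=\Phi_k*H$ with
$H\in C_c^\infty(\Omega;\C^3)$. Choose a planar annulus
$\mathbb A=\{|r-R|<\epsilon\}$, with $\epsilon<R$, such that
$\mathbb A\times\R$ has positive distance from $\overline\Omega$.

\subsection{The partial Fourier transform}

For $x'\in\mathbb A$, the function $v(x',\cdot)$ and its derivatives in $x$
belong to $L^2(\R)$. The Sommerfeld integral for $\Phi_k$ gives
\begin{equation}\label{sommerfeld}
 \widehat v(x',\xi)=\frac1{2\pi}\int_{\R^2}
 K_0(\tau|x'-y'|)\,\widehat H(y',\xi)\,dy',\qquad \xi\ne\pm k .
\end{equation}
Here $\tau=\sqrt{\xi^2-k^2}$ for $|\xi|>k$, and $\tau=-i\sqrt{k^2-\xi^2}$
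for $|\xi|<k$. The function $\widehat H(y',\cdot)$ is entire. For $n\in\Z$,
the function $z^{-|n|}I_n(z)$ is entire in $z^2$, and
\begin{equation}\label{log}
 K_n(z)=-(-1)^nI_n(z)\log z+z^{-|n|}\,(\text{an entire function of }z^2).
\end{equation}

\begin{lemma}\label{monodromy}
\textup{(i)} If $U,V$ are entire and $U(\xi)+V(\xi)\log\tau=0$ for $\xi>k$,
then $U=V=0$.

\textup{(ii)} If $\widehat v(x',\xi)=0$ for all $x'\in\mathbb A$ and
$\xi>k$, then $v=0$ in $\Omega^e$.
\end{lemma}

\begin{proof}
Continuation once around $\xi=k$ adds $\pi i$ to $\log\tau$. This gives
$V=0$, and then $U=0$.

For (ii), fix $x'\in\mathbb A$. By \eqref{sommerfeld} and \eqref{log},
$\widehat v(x',\xi)=U(\xi)+V(\xi)\log\tau$ for all real $\xi\ne\pm k$, with
one pair of entire vector functions $U,V$. Part (i) gives $v(x',\cdot)=0$.
Thus $v$ vanishes on an open set. It is real analytic in the connected set
$\Omega^e$, so it vanishes there.
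\end{proof}

\subsection{The strain of a cylindrical mode}

From now on $\xi>k$, so $\tau>0$. Define
\[
 (W_n,W_n^*)=
 \begin{cases}
 (I_n,\,K_n),&\overline\Omega\subset\{r>R\},\\
 ((-1)^nK_n,\,(-1)^nI_n),&\overline\Omega\subset\{r<R\}.
 \end{cases}
\]
For $g\in C_c^\infty(\Omega)$ put
\begin{equation}\label{coefficient}
 C_n[g](\xi)=\frac1{2\pi}\int_{\R^2}
 W_n^*(\tau r)e^{-in\varphi}\,\widehat g(x',\xi)\,dx' .
\end{equation}
These coefficients are real analytic in $\xi>k$. Set $v_\pm=v_1\pm iv_2$ and
$H_\pm=H_1\pm iH_2$, and let
\[
 a_m=C_{m+1}[H_+],\qquad b_m=C_{m-1}[H_-],\qquad c_m=C_m[H_3].
\]
Graf's addition formula and \eqref{sommerfeld} give, on $\mathbb A$,
\begin{equation}\label{modes}
 \begin{aligned}
 \widehat v_+&=\sum_{m\in\Z}a_mW_{m+1}(\tau r)e^{i(m+1)\varphi},\\
 \widehat v_-&=\sum_{m\in\Z}b_mW_{m-1}(\tau r)e^{i(m-1)\varphi},\\
 \widehat v_3&=\sum_{m\in\Z}c_mW_m(\tau r)e^{im\varphi}.
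 \end{aligned}
\end{equation}
Both families $I_n$ and $(-1)^nK_n$ satisfy
\begin{equation}\label{recurrence}
 W_{n-1}(z)-W_{n+1}(z)=\frac{2n}zW_n(z),\qquad
 W_{n-1}(z)+W_{n+1}(z)=2W_n'(z).
\end{equation}
Write $\sI_n=I_n(\tau R)$ and $\sK_n=(-1)^nK_n(\tau R)$. For a sequence
$X=(X_n)$ define
\begin{equation}\label{functional}
 \cE_{m,h}[X]=\frac R2(1+\eta)a_mX_{m+1}+\frac R2(1-\eta)b_mX_{m-1}
 +ih\eta\,c_mX_m,\qquad \eta=m+h\xi .
\end{equation}

\begin{lemma}\label{first}
The following statements hold for all $m\in\Z$ and $\xi>k$.
\begin{enumerate}
\item[(i)] Suppose $E_hv=0$ on $\Sigma$. Then $\cE_{m,h}[\sI]=0$ if $\Omega$
lies outside the cylinder, and $\cE_{m,h}[\sK]=0$ if it lies inside.
\item[(ii)] If $\dv v=0$ in $\Omega^e$, then
\begin{equation}\label{shear}
 \tau(a_m+b_m)+2i\xi c_m=0 .
\end{equation}
\item[(iii)] If $\curl v=0$ in $\Omega^e$, then
\begin{equation}\label{pressure}
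 a_m=b_m,\qquad \tau c_m=i\xi a_m .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=Z_h\cdot\nabla=\partial_\varphi+h\partial_3$. Since
$DZ_h=-(x_1,x_2,0)$,
\begin{equation}\label{strain-D}
 E_hv=D(Z_h\cdot v)+x_1v_1+x_2v_2 .
\end{equation}
The radial and angular components of $v$ satisfy
$v_r\pm iv_\varphi=e^{\mp i\varphi}v_\pm$, and
$Z_h\cdot v=rv_\varphi+hv_3$. Therefore
\[
 E_hv=\frac r2(1-iD)(e^{-i\varphi}v_+)+\frac r2(1+iD)(e^{i\varphi}v_-)
 +hDv_3 .
\]
On the mode $e^{im\varphi+i\xi x_3}$, the operator $D$ is multiplication by
$i\eta$. Inserting \eqref{modes} at $r=R$ proves (i).

By \eqref{recurrence},
\[
 (\partial_1\pm i\partial_2)\bigl(W_n(\tau r)e^{in\varphi}\bigr)
 =\tau W_{n\pm1}(\tau r)e^{i(n\pm1)\varphi}.
\]
Part (ii) follows from
$2\dv v=(\partial_1-i\partial_2)v_++(\partial_1+i\partial_2)v_-
+2\partial_3v_3$. If $\curl v=0$, then
$(\partial_1\pm i\partial_2)v_3=\partial_3v_\pm$. Hence
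$\tau c_m=i\xi a_m=i\xi b_m$, which is (iii).
\end{proof}

\subsection{Continuation in the wave number and in the angular momentum}

We use Carlson's theorem in the following form~\cite[Chapter~9]{Boas}. Let
$F$ be holomorphic in $\operatorname{Re}\nu\ge0$, with
$|F(\nu)|\le Ce^{C|\nu|}$ there and $|F(it)|\le Ce^{c|t|}$ for real $t$,
where $c<\pi$. If $F(n)=0$ for $n=0,1,2,\dots$, then $F=0$.

\begin{proposition}\label{second}
Assume \textup{(A)} or \textup{(B)}, and suppose that $E_hv=0$ on $\Sigma$.
Then
\[
 \cE_{m,h}[\sI]=\cE_{m,h}[\sK]=0\qquad(m\in\Z,\ \xi>k).
\]
\end{proposition}

\begin{proof}
\emph{Configuration \textup{(A)}.} Here $\cE_{m,h}[\sK]=0$ by
Lemma~\ref{first}. The functions $I_n(\tau r)I_n(\tau R)$ are entire in
$\xi$, and by \eqref{log} so are the functions
\[
 I_n(\tau r)K_n(\tau R)+(-1)^nI_n(\tau r)I_n(\tau R)\log\tau .
\]
Insert this in \eqref{coefficient}. For $g\in C_c^\infty(\Omega)$ we find
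that both $C_n[g]\,\sI_n$ and $C_n[g]\,\sK_n+C_n[g]\,\sI_n\log\tau$ are
entire in $\xi$. Since $\eta$ is a polynomial in $\xi$, it follows that
$\cE_{m,h}[\sI]$ is entire and
\[
 0=\cE_{m,h}[\sK]=U(\xi)-\cE_{m,h}[\sI]\log\tau
\]
with $U$ entire. Lemma~\ref{monodromy}(i) gives $\cE_{m,h}[\sI]=0$.

\emph{Configuration \textup{(B)}.} Here $\cE_{m,h}[\sI]=0$ by
Lemma~\ref{first}. Rotations about the axis preserve $\Sigma$ and commute
with $E_h$. We may therefore assume that $|\varphi|\le\varphi_0<\pi$ on
$\overline\Omega$. Fix $\xi>k$. With this branch of $\varphi$, the formula
\[
 C_\nu[g]=\frac1{2\pi}\int_{\R^2}K_\nu(\tau r)e^{-i\nu\varphi}\,
 \widehat g(x',\xi)\,dx'
\]
extends \eqref{coefficient} to an entire function of $\nu$. Put
\[
 A(\nu)=\tfrac R2(1+\nu+h\xi)C_{\nu+1}[H_+],\qquad
 B(\nu)=\tfrac R2(1-\nu-h\xi)C_{\nu-1}[H_-],
\]
and $N(\nu)=ih(\nu+h\xi)C_\nu[H_3]$. Define two entire functions by
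\[
 F_\pm(\nu)=A(\nu)I_{\pm(\nu+1)}(\tau R)+B(\nu)I_{\pm(\nu-1)}(\tau R)
 +N(\nu)I_{\pm\nu}(\tau R).
\]
Since $I_{-n}=I_n$ for integers $n$, we have
$F_+(m)=F_-(m)=\cE_{m,h}[\sI]=0$ for every $m\in\Z$.

Choose $\delta\in(0,\pi/2)$ with $\varphi_0+\delta<\pi$. For
$\pm\operatorname{Re}\nu\ge1$, the Bessel functions in $F_\pm(\nu)$ occur
only in products $I_\beta(\tau R)K_\beta(\tau r)$ with
$\operatorname{Re}\beta\ge0$. This uses $K_{-\beta}=K_\beta$.
Lemma~\ref{bessel} therefore gives
\[
 |F_\pm(\nu)|\le(1+|\nu|)\,C^{1+|\operatorname{Re}\nu|}\,
 e^{(\varphi_0+\delta)|\operatorname{Im}\nu|},
 \qquad \pm\operatorname{Re}\nu\ge1 .
\]
Carlson's theorem applies to $\nu\mapsto F_\pm(\pm(\nu+1))$. Hence $F_+$ and
$F_-$ vanish on $\C$.

Subtract these two identities and use
$I_{-\beta}-I_\beta=\frac2\pi\sin(\pi\beta)K_\beta$. After division by
$\frac2\pi\sin\pi\nu$ we obtain
\[
 -A(\nu)K_{\nu+1}(\tau R)-B(\nu)K_{\nu-1}(\tau R)+N(\nu)K_\nu(\tau R)=0
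\]
for $\nu\notin\Z$, and by continuity for all $\nu$. At $\nu=m$ the left side
is $(-1)^m\cE_{m,h}[\sK]$.
\end{proof}

\section{Determination of the wave field}\label{sec:field}

We now combine the mode relations with the polarization constraints
\eqref{shear} and \eqref{pressure}. We keep the notation of
Section~\ref{sec:modes}.

\subsection{Pure pressure and shear waves}

\begin{proposition}\label{pure}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Suppose that
$v=\Phi_k*H$ is divergence free or curl free in $\Omega^e$, and that
$E_hv=0$ on $\Sigma$ for the parameter $h$ of each fibre. Then $v=0$ in
$\Omega^e$.
\end{proposition}

\begin{proof}
By \eqref{modes} and Lemma~\ref{monodromy}(ii), it suffices to show that
$a_m,b_m,c_m$ vanish for all $m$ and all $\xi>k$. Fix $m$ and drop it from
the notation. By analyticity, it is enough to treat all sufficiently large
$\xi$.

\emph{One fibre.} The vectors $(\sI_{m-1},\sI_m,\sI_{m+1})$ and
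$(\sK_{m-1},\sK_m,\sK_{m+1})$ are linearly independent, because
\[
 I_m(z)K_{m+1}(z)+I_{m+1}(z)K_m(z)=1/z .
\]
By \eqref{recurrence}, both are annihilated by the row
$(1,-2m/(\tau R),-1)$. By Proposition~\ref{second}, both are also
annihilated by
\[
 \bigl(\tfrac R2(1-\eta)b,\ ih\eta c,\ \tfrac R2(1+\eta)a\bigr).
\]
The second row is thus a multiple of the first. So there is a scalar $t$
with
\begin{equation}\label{rank-one}
 (1-\eta)b=t,\qquad (1+\eta)a=-t,\qquad ih\eta\tau c=-mt .
\end{equation}

If $v$ is curl free, then $a=b$. Adding the first two equations in
\eqref{rank-one} gives $a=b=0$, and \eqref{pressure} gives $c=0$.

If $v$ is divergence free, multiply \eqref{shear} by $h\eta\tau(1-\eta^2)$.
By \eqref{rank-one}, $(1-\eta^2)(a+b)=2\eta t$, and we obtain
\begin{equation}\label{quartic}
 \bigl(h(\xi^2-k^2)\eta^2-m\xi(1-\eta^2)\bigr)\,t=0 .
\end{equation}
The factor in parentheses is a polynomial in $\xi$ with leading term
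$h^3\xi^4$. Hence $t=0$ for large $\xi$. Since $\eta\notin\{0,1,-1\}$ for
large $\xi$, \eqref{rank-one} gives $a=b=c=0$.

\emph{Two fibres.} Lemma~\ref{first} gives $\cE_{m,h_j}[\sI]=0$ for $j=1,2$.
Divide these equations by $h_j\xi\,\sI_m$, and divide the equations that
contain $\tau$ in \eqref{shear} and \eqref{pressure} by $\xi$. As
$\xi\to\infty$, we have $\tau/\xi\to1$ and $\sI_{m\pm1}/\sI_m\to1$. In the
divergence-free case, the resulting $3\times3$ system for $(a,b,c)$
converges to
\[
 \tfrac R2(a-b)+ih_1c=0,\qquad \tfrac R2(a-b)+ih_2c=0,\qquad a+b+2ic=0 .
\]
This system is nonsingular because $h_1\ne h_2$. In the curl-free case we
use the first fibre only. The limiting system is
\[
 \tfrac R2(a-b)+ih_1c=0,\qquad a-b=0,\qquad c-ia=0,
\]
which is nonsingular because $h_1\ne0$. In both cases $a=b=c=0$ for large
$\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{field}}

\begin{proof}
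By \eqref{kupradze}, $\Gamma*F^\pm=v_P^\pm+v_S^\pm$, where
\[
 v_P^\pm=-\frac{\Phi_{k_P}*\nabla\dv F^\pm}{\rho_0\omega^2},\qquad
 v_S^\pm=\frac{\Phi_{k_S}*(k_S^2F^\pm+\nabla\dv F^\pm)}{\rho_0\omega^2}.
\]
The fields $v_P^\pm$ are curl free. Moreover
$\dv v_S^\pm=-\dv F^\pm/(\rho_0\omega^2)$, which vanishes in $\Omega^e$.

Since $\overline{\Phi_k}=\Phi_{-k}$, the decomposition
\[
 u=v_P^++v_S^++\overline{v_P^-}+\overline{v_S^-}
\]
has the form required in Proposition~\ref{cylinder}, with the four distinct
wave numbers $\pm k_P,\pm k_S$. The operator $E_h$ has real coefficients.
Hence $E_hv_P^\pm=E_hv_S^\pm=0$ on $\Sigma$ for each fibre.
Proposition~\ref{pure} shows that all four fields vanish in $\Omega^e$.
\end{proof}

\begin{remark}[Finite gauge length]
An actual channel averages the strain over a piece of the fibre.
Theorems~\ref{medium} and~\ref{field} remain valid if $e_q$ is replaced by
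its average over a parameter interval of fixed length $\ell>0$. To see this,
put $f(s)=(E_hu)(\gamma(s))$. If $\int_s^{s+\ell}f$ vanishes on an infinite
bounded set, it vanishes for all $s$ by analyticity. Then $f$ is periodic
and tends to zero at infinity, so $f=0$. The argument in
Section~\ref{sec:medium} applies unchanged to the averaged channels.
\end{remark}

\section{Recovery of the coefficients and completion of the proof}
\label{sec:medium}

This section converts fibre data into boundary data on a ball. Subscripts
$1,2$ refer to the two media of Theorem~\ref{medium}.

\subsection{The exterior Green operator}

\begin{proposition}\label{exterior}
Under the hypotheses of Theorem~\ref{medium}, $\cG_1f=\cG_2f$ in $\Omega^e$
for every $f\in C_c^\infty(\Omega^e;\C^3)$.
\end{proposition}

\begin{proof}
Put $\cT=\cT_1-\cT_2$. Fix $q'\in S'$ and let
$F=\cT p_{q'}\in C_c^\infty(\Omega;\C^3)$. By \eqref{T-formulas} and
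\eqref{data},
\[
 e_q\bigl(\Gamma*F-\overline{\Gamma*F}\bigr)=0\qquad(q\in S).
\]
Theorem~\ref{field} gives $\Gamma*\cT p_{q'}=0$ in $\Omega^e$.

Now let $f\in C_c^\infty(\Omega^e;\C^3)$. The symmetry of $\Gamma$ and
$\cT$, together with \eqref{dipole}, gives for every $q'\in S'$
\[
 0=\langle f,\Gamma*\cT p_{q'}\rangle
 =\langle\cT(\Gamma*f),p_{q'}\rangle
 =e_{q'}\bigl(\Gamma*\cT(\Gamma*f)\bigr).
\]
A second application of Theorem~\ref{field} shows that
$\Gamma*\cT(\Gamma*f)=0$ in $\Omega^e$. By \eqref{T-formulas}, this field is
$\cG_1f-\cG_2f$.
\end{proof}

\subsection{Proof of Theorem~\ref{medium}}

We use the following result of Diao, Dong, Durdiev and Zhou.

\begin{theorem}[{\cite[Theorem~1.1]{DDDZ}}]\label{full}
Let $B\subset\R^3$ be a bounded domain with $C^9$ boundary and let
$\omega>0$. Consider two real triples with
$\lambda_j,\mu_j\in C^{16}(\overline B)$ and $\rho_j\in C^{15}(\overline B)$
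that satisfy \eqref{positivity} on $\overline B$. Assume that neither
$\cP_1$ nor $\cP_2$ has a nonzero null vector in $H_0^1(B;\C^3)$. If the two
displacement-to-traction maps on $\partial B$ at frequency $\omega$
coincide, then the two triples coincide on $\overline B$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{medium}]
We first choose the ball. For each medium, every Dirichlet eigenvalue on a
ball centered at the origin is strictly decreasing in the radius. Indeed, if
it took the same value at two radii, the min--max principle would give an
eigenfunction on the larger ball vanishing outside the smaller one. This
contradicts unique continuation. So $\omega^2$ is a Dirichlet eigenvalue for
at most countably many radii. Fix a ball $B\supset\overline\Omega$ for which
it is an eigenvalue of neither medium.

Let $u_1\in H^1(B;\C^3)$ solve $\cP_1u_1=0$. Take $\chi\in C_c^\infty(B)$
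equal to one near $\overline\Omega$, and put $f=-\cP_1(\chi u_1)$. By
interior regularity, $f\in C_c^\infty(\Omega^e;\C^3)$. The field $\chi u_1$
has compact support, so it is outgoing and $\cG_1f=\chi u_1$. Define
\[
 u_2=\cG_2f+(1-\chi)u_1\quad\text{in }B .
\]
The two media agree on the support of $1-\chi$. Hence
\[
 \cP_2u_2=-f+\cP_1\bigl((1-\chi)u_1\bigr)=0 .
\]
By Proposition~\ref{exterior}, $u_2=u_1$ in $B\setminus\overline\Omega$.
Thus $u_1$ and $u_2$ have the same displacement and traction on
$\partial B$. The boundary value of $u_1$ is arbitrary, so the two
displacement-to-traction maps agree. Theorem~\ref{full} gives equality of
the coefficients on $\overline B$. Outside $B$ both triples equal the
background.
\end{proof}

\section{An invisible shear wave from an encircling source}\label{sec:sharp}

We prove Proposition~\ref{sharp} by combining two axisymmetric shear waves
whose strains cancel on $\Sigma$. Here $k=k_S$, $\Phi=\Phi_{k_S}$ and
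$\mathbf e=(0,0,1)$.

\begin{proof}[Proof of Proposition~\ref{sharp}]
For axisymmetric $f\in C_c^\infty(\Omega)$ define
\[
 V_1f=\curl\bigl((\Phi*f)\mathbf e\bigr),\qquad V_2f=\curl V_1f .
\]
If $\dv F=0$, then $\Gamma*F=\mu_0^{-1}\Phi*F$. So both fields have the form
$\Gamma*F$ with $F\in C_c^\infty(\Omega;\C^3)$. The functions $E_hV_jf$ are
axisymmetric.

The value of $E_hV_jf$ at $(R,0,z)$ is a fixed linear combination of
derivatives of $\Phi*f$ at that point. Since $\Phi*f$ is axisymmetric, we
may average this combination over rotations about the axis. We obtain
axisymmetric distributions $d_1,d_2$, supported on the circle
$O=\{r=R,\ x_3=0\}$ and independent of $f$, such that
\begin{equation}\label{axis}
 (E_hV_jf)(R,0,z)=(\Phi*d_j*f)(0,0,z),\qquad j=1,2 .
\end{equation}

Choose $g=g_1(r)g_2(x_3)$ with $g_1,g_2$ smooth, nonnegative and nonzero.
Take its support so close to the circle $\{r=3R,\ x_3=0\}$ that both
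$\supp g$ and $\supp g+O$ lie in $\Omega$. Put
\[
 u=V_1(d_2*g)-V_2(d_1*g).
\]
Convolutions commute, so \eqref{axis} gives $E_hu=0$ on $\Sigma$.

It remains to check that $u\ne0$. Let $\psi=\Phi*g$ and
$\psi_1=\Phi*d_1*g$. Then $u_3=(\partial_1^2+\partial_2^2)\psi_1$, and the
Helmholtz equation gives $\widehat u_3=\tau^2\widehat\psi_1$ on the axis.
Since $V_1g$ is purely angular, with angular component $-\partial_r\psi$,
formulas \eqref{strain-D} and \eqref{axis} give
\[
 \psi_1(0,0,z)=-hR\,(\partial_3\partial_r\psi)(R,0,z).
\]
For $r\le R$ and $\xi>k$ we have $\widehat\psi=C_0[g]I_0(\tau r)$.
Consequently,
\[
 \widehat u_3(0,\xi)=-ihR\,\xi\tau^3I_1(\tau R)\,\widehat g_2(\xi)
 \int_0^\infty K_0(\tau r)g_1(r)\,r\,dr .
\]
The integral is positive, and $\widehat g_2$ is a nonzero entire function.
Hence $u$ does not vanish identically on the axis, which lies in
$\Omega^e$.
\end{proof}

\appendix

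\section{A bound for modified Bessel functions of complex order}\label{app}

\begin{lemma}\label{bessel}
Let $x>0$, $y_0>0$ and $\delta\in(0,\pi/2)$. There is $C\ge1$ such that
\[
 |I_\beta(x)K_\beta(y)|\le C^{1+\sigma}e^{\delta|t|}
\]
for all $y\ge y_0$ and all $\beta=\sigma+it$ with $\sigma\ge0$.
\end{lemma}

\begin{proof}
In this proof $\Gamma$ denotes Euler's function. For integers $j\ge0$ we
have $|\Gamma(\beta+j+1)|\ge|\Gamma(\beta+1)|$. By \cite[(5.6.7)]{DLMF},
$|\Gamma(\beta+1)|\ge\Gamma(\sigma+1)e^{-\pi|t|/2}$. The power series of
$I_\beta$ therefore gives
\begin{equation}\label{I-bound}
 |I_\beta(x)|\le\frac{(x/2)^\sigma e^{x^2/4}}{\Gamma(\sigma+1)}\,
 e^{\pi|t|/2}.
\end{equation}
In the formula $K_\beta(y)=\frac12\int_\R e^{-y\cosh w+\beta w}\,dw$, shift
the contour by $\pm i(\pi/2-\delta)$, with the sign of $t$. With
$y_1=y_0\sin\delta$ this gives
\[
 |K_\beta(y)|\le e^{-(\pi/2-\delta)|t|}K_\sigma(y_1).
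\]
Finally, $e^{-y_1^2/(4s)}\le4s/y_1^2$ for $s>0$, so
\[
 K_\sigma(y_1)=\frac12\Bigl(\frac2{y_1}\Bigr)^{\sigma}
 \int_0^\infty e^{-s-y_1^2/(4s)}s^{\sigma-1}\,ds
 \le\frac2{y_1^2}\Bigl(\frac2{y_1}\Bigr)^{\sigma}\Gamma(\sigma+1).
\]
Multiplying these bounds by \eqref{I-bound} proves the lemma.
\end{proof}

\end{document}
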